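\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Eq}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\w}{\mathbf w}
\newcommand{\lsec}{\lambda_{\mathrm{sec}}}

\begin{document}
\title[Subadditive equilibrium states of diffeomorphisms]{Bernoulli property and finiteness of subadditive equilibrium states for smooth diffeomorphisms}
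\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any $C^{1+\alpha}$ diffeomorphism of a closed manifold and any H\"older cocycle over it, we show that the singular value potentials have at most countably many hyperbolic ergodic equilibrium states, each Bernoulli up to a period. For $C^\infty$ diffeomorphisms we obtain finiteness theorems in every dimension. Neither uniform hyperbolicity nor fiber-bunching is assumed. The proofs compare an equilibrium state with independent concatenations of its own orbit segments.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equilibrium states of matrix cocycles over a general $C^{1+\alpha}$ diffeomorphism $f$ of a closed manifold $M$ of dimension $m$. By a \textit{cocycle} we mean a H\"older automorphism $\A$ of a vector bundle over $M$ which covers $f$, such as $Df$ or a H\"older map $M\to\mathrm{GL}_d(\R)$. A \textit{matrix potential} is a sequence
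$$\Phi=\Big\{\sum_{j=1}^r\beta_j\log\|\A_j^n\|\Big\}_{n\ge1}$$
with nonzero real weights $\beta_j$. We call it \textit{subadditive} if all the weights are positive. Its \textit{equilibrium states} are the invariant probability measures which maximize
$$P_\mu(\Phi):=h_\mu(f)+\sum_j\beta_j\lambda(\A_j,\mu),$$
where $\lambda(\A,\mu)$ is the top Lyapunov exponent. The subadditive class is closed under sums and positive multiples. It contains the H\"older functions, the norm potentials, and Falconer's singular value potentials \cite{Fal}, which are central to the dimension theory of non-conformal systems.

An ergodic measure is \textit{hyperbolic} if $Df$ has no zero exponent, and its \textit{index} is then the number of positive exponents. It is \textit{Bernoulli up to a period} if it is isomorphic to the product of a (possibly trivial) Bernoulli shift and a cyclic permutation of a finite set.

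For H\"older functions, Bowen proved uniqueness and the Bernoulli property on mixing hyperbolic sets \cite{Bow1,Bow2}, and the theory has since been freed from uniform hyperbolicity. Sarig \cite{Sar1,Sar2} and Ben Ovadia \cite{BO} showed by symbolic coding that hyperbolic ergodic equilibrium states are countable in number and Bernoulli up to a period. Buzzi, Crovisier and Sarig \cite{BCS1} proved that a $C^\infty$ surface diffeomorphism of positive entropy has finitely many ergodic measures of maximal entropy; see \cite{BCS3,LY} for other potentials. Burguet, Liao and Tong \cite{BLT} recently extended this to all dimensions under an entropy gap.

For subadditive potentials, the corresponding results have a subshift of finite type as base. For locally constant cocycles, finiteness is due to Feng and K\"aenm\"aki \cite{FK} and to Bochi and Morris \cite{BM}, and the Bernoulli property to Piraino \cite{Pir} and Morris \cite{Mor}. For fiber-bunched cocycles under typicality or irreducibility assumptions, uniqueness was studied by Park \cite{Par} and by Butler and Park \cite{BP}. Call and Park \cite{CP} proved the Bernoulli property in that setting by way of a measurable local product structure, and Mohammadpour and Varandas \cite{MV} obtained $\psi$-mixing. These arguments rest on bounded distortion and the Gibbs property, and neither is available over a general diffeomorphism. Our first result places no condition on the map or on the cocycles.

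\begin{thmx}\label{A}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold. Every subadditive matrix potential has at most countably many hyperbolic ergodic equilibrium states, and each of them is Bernoulli up to a period.

For arbitrary real weights, the same holds for those hyperbolic ergodic equilibrium states for which $\A_j$ has a simple top exponent whenever $\beta_j<0$.
\end{thmx}

The other two results give finiteness. Let $\wedge Df=\bigoplus_{k=0}^m\wedge^kDf$. Its top exponent is the sum of the positive exponents of $f$.

\begin{thmx}\label{B}
Let $f$ be a $C^\infty$ diffeomorphism of a closed manifold, and let $\Phi$ be a subadditive matrix potential.
\begin{enumerate}
\item Suppose that $\wedge Df$ is one of the cocycles of $\Phi$. Then either some ergodic equilibrium state has a zero exponent, or there are only finitely many ergodic equilibrium states.
\item Suppose that $\wedge^kDf$ is one of the cocycles of $\Phi$, and that every ergodic equilibrium state is hyperbolic of index $k$. Then there are only finitely many of them.
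\end{enumerate}
\end{thmx}

Thus the dichotomy in (1) holds for every $C^\infty$ diffeomorphism and every subadditive matrix potential, once an arbitrarily small multiple of $\log\|\wedge Df^n\|$ is added. An entropy gap can replace this term. Following \cite{BLT}, for $m\ge2$ let $\lsec(f)$ be the second largest, counted with multiplicity, of the numbers $\lim_n\frac1n\log\sup_M\|\wedge^kDf^n\|$, $0\le k\le m-1$. On a surface, $\lsec(f)=0$.

\begin{thmx}\label{C}
Let $f$ be a $C^\infty$ diffeomorphism of a closed manifold of dimension at least two, and let $\Phi$ be a subadditive matrix potential. If every ergodic equilibrium state has entropy greater than $\lsec(f)$, then there are only finitely many of them, and each is Bernoulli up to a period.
\end{thmx}

Equilibrium states always exist in Theorems \ref{B} and \ref{C}. If $h_{\mathrm{top}}(f)>\lsec(f)$, then Theorem \ref{C} applies to any given cocycles as soon as the weights are small. This covers all $C^\infty$ surface diffeomorphisms of positive entropy and, by \cite{BLT}, perturbations of products of standard maps with large parameters.

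\begin{rem}
Products of a transitive Anosov map with a circle map show the role of the hypotheses. With $\Phi=0$, the identity gives uncountably many ergodic equilibrium states, an irrational rotation destroys the Bernoulli property, and a circle map with infinitely many hyperbolic fixed points gives infinitely many hyperbolic ones. The identity also shows that the first alternative in Theorem \ref{B}(1) cannot be removed. We make no claim about rates of mixing.
\end{rem}

As in \cite{CP}, we reach the Bernoulli property through absolute continuity with respect to a product measure. We derive this directly from the variational principle, without a Markov coding. We cut a typical orbit at returns to a Pesin block and shadow independent copies of the pieces, as in Katok's horseshoe construction \cite{Kat}. The new measure loses a bounded amount of potential per piece. Up to a constant, it gains in entropy the mutual information between consecutive pieces, so that information is bounded. The use of a strictly better competitor goes back to Bowen \cite{Bow1}; see also \cite{Aus} for a recent link between Bernoullicity and differentiability of the pressure.

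For finiteness, we use the principle of \cite{BCS3} that convergence of exponents yields a common Pesin block. The remaining difficulty is that the Lyapunov gaps and Oseledets angles of the cocycles may tend to zero along a sequence of equilibrium states. We show that no cycle of distinct equilibrium states can be glued together. Infinitely many of them would then give an infinite chain of invariant subspaces for a family of operators, in analogy with the triangularization in \cite{FK}. A bound on essential norms, in a space modeled on those of Gou\"ezel and Liverani \cite{GL}, rules this out.

In \S\ref{sec:prelim} we collect the preliminaries, including the shadowing and cocycle estimates. Measurable local product structure is proved in \S\ref{sec:lps}, and Theorem \ref{A} in \S\ref{sec:bern}. In \S\ref{sec:BC} we reduce Theorems \ref{B} and \ref{C} to Proposition \ref{finite}, whose proof occupies \S\ref{sec:final}.

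\section{Preliminaries}\label{sec:prelim}

We fix $\alpha\in(0,1]$ such that $Df$ and all the cocycles are $\alpha$-H\"older. The letter $C$ denotes constants which may change from line to line.

\subsection{Matrix potentials}
Write $P=\sup_\mu P_\mu(\Phi)$. The function $\lambda(\A,\mu)=\inf_n\frac1n\int\log\|\A^n\|\,d\mu$ is upper semicontinuous in $\mu$. Like entropy, it respects the ergodic decomposition. Hence almost every ergodic component of an equilibrium state is an equilibrium state. We call an ergodic measure \textit{simple} if every $\A_j$ has a simple top exponent for it.

\begin{lem}\label{reduce}
Let $\mu$ be an ergodic equilibrium state for which $\A_j$ has a simple top exponent whenever $\beta_j<0$. Then $\mu$ is a simple equilibrium state of a matrix potential on trivial bundles, whose weights have the same signs, and which belongs to a finite list depending only on $\Phi$.
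\end{lem}

\begin{proof}
Embed the bundle $E$ of $\A$ in $M\times\R^d$, with H\"older orthogonal projections $e(x)$. The map of $\R^{2d}$ given by
$$(v,v')\mapsto\big(\A(x)e(x)v+c(1-e(fx))v',\ c(1-e(x))v+c\,\A(x)^{-1}e(fx)v'\big)$$
acts as $\A$ on $E\oplus0$. It is an isomorphism of norm $O(c)$ between the orthogonal complements. For small $c>0$ it has the same top exponent as $\A$, with the same multiplicity, for every ergodic measure. So we may take the bundles to be trivial.

If the top exponent of $\A_j$ has multiplicity $k$ for $\mu$, replace $(\A_j,\beta_j)$ by $(\wedge^k\A_j,\beta_j/k)$. This does not increase any $P_\nu(\Phi)$, and it leaves $P_\mu(\Phi)$ unchanged.
\end{proof}

\begin{lem}\label{cont}
Suppose that $\Phi$ is subadditive and that entropy is upper semicontinuous, as it is when $f$ is $C^\infty$ \cite{New}. Then the set $\Eq$ of equilibrium states is nonempty and compact. Moreover, entropy and each $\lambda(\A_j,\cdot)$ are continuous on $\Eq$.
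\end{lem}

\begin{proof}
The terms of $P_\mu(\Phi)$ are upper semicontinuous, and their sum is constant on $\Eq$.
\end{proof}

\subsection{Entropy and ergodic properties}
We write $H$ for Shannon entropy, $I$ for mutual information, and $\mu_G$ for $\mu$ conditioned on $G$. A random positive integer $R$ satisfies $H(R)\le1+\log\E R$. Mutual information is continuous along increasing $\sigma$-algebras. When it is finite, the joint law is absolutely continuous with respect to the product of the marginals \cite{Pin}.

A finite Borel partition $\xi$ is \textit{thin} for $\mu$ if the $\ep$-neighborhood of its boundary has measure $O(\ep)$. Thin partitions exist with arbitrarily small diameter \cite[Lemma 4.1]{OW}, and their joins are thin. The \textit{past} and \textit{future} of $\xi$ are $(\xi(f^tx))_{t<0}$ and $(\xi(f^tx))_{t\ge0}$. We need the following theorem of Berbee; see \cite{Ber} and \cite[Section 4]{Bra}.

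\begin{prop}\label{berbee}
Let $\mu$ be ergodic and $\xi$ finite. Suppose that the joint law of the past and future of $\xi$ is not singular to the product of their laws. Then the tail $\sigma$-algebra of $\xi$ consists of finitely many atoms, say $p$, which $f$ permutes cyclically. On each atom, $\bigvee_{t=0}^{p-1}f^{-t}\xi$ is weak Bernoulli for $f^p$.
\end{prop}

\subsection{Pesin blocks and shadowing}
Embed $M$ in a Euclidean space, and extend $f$ to a neighborhood by precomposing with the nearest point retraction. Given a splitting $T_xM=E^u\oplus E^s$, let $\Pi^u(x)$ be the projection onto $E^u$ along $E^s\oplus(T_xM)^\perp$, and let $\Pi^s=1-\Pi^u$. For $\chi>0$ put $\kappa=\chi/4$. For $K\ge1$, the \textit{Pesin block} $\Lambda(\chi,K)$ consists of the points $x$ whose orbit carries an invariant splitting with
$$\|Df^n\Pi^s(f^tx)\|,\ \|Df^{-n}\Pi^u(f^tx)\|\le Ke^{-\chi n+\alpha\kappa|t|}\qquad(t\in\Z,\ n\ge0).$$
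This set is compact, and the splitting on it is unique and continuous. A hyperbolic ergodic measure gives full mass to $\bigcup_K\Lambda(\chi,K)$ for small $\chi$ \cite{BaP}.

A \textit{$\delta$-box} is a Borel set $Q\subset\Lambda(\chi,K)$ on which $x$ and $\Pi^u(x)$ vary by at most $\delta$. A \textit{segment} is a pair $(x,n)$ with $x,f^nx\in Q$ and $n\ge N_0$, where $N_0$ is fixed in the next lemma. A \textit{chain} is a sequence of segments $(x_l,n_l)_{l\in\Z}$. Its \textit{junctions} are the times given by $t_0=0$ and $t_{l+1}=t_l+n_l$, and we put $z_t=f^{t-t_l}x_l$ for $t_l\le t<t_{l+1}$. We also allow a chain to begin with the whole backward orbit of a point of $Q$, and to end with a whole forward orbit. Let $D(t)$ be the distance from $t$ to the nearest junction. A point $y$ \textit{$\rho$-follows} the chain on an interval (by default, on $\Z$) if $|f^ty-z_t|\le\rho e^{-\kappa D(t)}$ there.

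The following is a version of Katok's shadowing lemma. We include the proof because we need the exact form of the estimates.

\begin{lem}\label{shadow}
There are $\rho,\delta_0\in(0,1)$ and $C_0,N_0\ge1$, depending only on $f,\chi,K$, such that $4C_0\delta_0\le\rho$ and the following hold for every chain in a $\delta$-box with $\delta\le\delta_0$.
\begin{enumerate}
\item Some point of $M$ $C_0\delta$-follows the chain.
\item If $y$ and $y'$ both $\rho$-follow it on $[a,b]$, then $|f^ty-f^ty'|\le C_0e^{-\kappa\min(t-a,b-t)}$ on $[a,b]$.
\end{enumerate}
In particular, exactly one point $\rho$-follows the chain.
\end{lem}

\begin{proof}
Put $T_t=Df(z_t)$. If $t+1$ is a junction, compose this on the left with
$$\Pi^u(z_{t+1})\Pi^u(fz_t)+\Pi^s(z_{t+1})\Pi^s(fz_t),$$
which is within $2K\delta\le\frac12$ of the identity. Then $T_t\Pi^u(z_t)=\Pi^u(z_{t+1})T_t$ for all $t$. Define $\mathcal G(t,i)=T_{t-1}\cdots T_i\Pi^s(z_i)$ for $t\ge i$, and $\mathcal G(t,i)=-(T_{i-1}\cdots T_t|_{E^u})^{-1}\Pi^u(z_i)$ for $t<i$. Each junction crossed costs a factor of at most $2K$. So if $(2K)^{1/N_0}\le e^{2\kappa}$, then
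$$\|\mathcal G(t,i)\|\le2K^2e^{-2\kappa|t-i|+\alpha\kappa D(i)}.$$

Let $\mathcal R_t(v)=f(z_t+v)-z_{t+1}-T_tv$. Then $|\mathcal R_t(0)|\le\delta$, and $\mathcal R_t(0)=0$ unless $t+1$ is a junction. On the ball $|v|\le\rho e^{-\kappa D(t)}$ we have $\mathrm{Lip}(\mathcal R_t)\le C(\rho^\alpha+\delta)e^{-\alpha\kappa D(t)}$. Hence, for small $\rho$ and $\delta$, every $1$-Lipschitz function $\omega$ on $\Z$ satisfies
\begin{equation}\label{green}
\sum_i\|\mathcal G(t,i+1)\|\,\mathrm{Lip}(\mathcal R_i)\,e^{-\kappa\omega(i)}\le\tfrac12e^{-\kappa\omega(t)}.
\end{equation}
Take $\omega=D$. The map $(v_t)\mapsto\big(\sum_i\mathcal G(t,i+1)\mathcal R_i(v_i)\big)$ contracts the $\rho$-ball of the norm $\sup_te^{\kappa D(t)}|v_t|$, and it moves the origin by $O(\delta)$. Its fixed point has norm $O(\delta)$ and solves $v_{t+1}=T_tv_t+\mathcal R_t(v_t)$. So $(z_t+v_t)$ is an orbit, which necessarily lies in $M$. This proves (1).

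For (2), write $f^ty=z_t+v_t$, $f^ty'=z_t+v_t'$ and $\Delta=v-v'$. For $a\le t<b$,
$$\Delta_t=\mathcal G(t,a)\Delta_a-\mathcal G(t,b)\Delta_b+\sum_{a\le i<b}\mathcal G(t,i+1)\big(\mathcal R_i(v_i)-\mathcal R_i(v_i')\big).$$
With $\omega(t)=\min(t-a,b-t)$, the first two terms are $O(e^{-\kappa\omega(t)})$, and \eqref{green} absorbs the sum.
\end{proof}

We write $\pi$ for the map sending a chain to the point which follows it. Two segments $(x,n)$ and $(x',n)$ are \textit{related} if $|f^tx-f^tx'|\le2C_0\delta e^{-\kappa\min(t,n-t)}$ for $0\le t<n$.

\begin{lem}\label{branch}
This is an equivalence relation, whose classes we call \emph{branches}. Branches are Borel, and there are at most $e^{Cn}$ of length $n$. The point $y$ following a chain depends only on the branches of its segments. Conversely, $y$ determines the branch of a segment once its starting time and length are known.
\end{lem}

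\begin{proof}
If segments are replaced by related ones, then $y$ still $3C_0\delta$-follows the new chain, so the value of $\pi$ is unchanged. Two segments of equal length which are $C_0\delta$-followed by one point are related. Hence two segments of equal length are related exactly when their constant chains have the same image under $\pi$, and this is an equivalence relation. Finally, $(x,n)$ and $(x',n)$ are related whenever $|x-x'|\le\delta e^{-Cn}$.
\end{proof}

A \textit{word} is a finite sequence $w$ of branches, and $|w|$ is its total length.

\subsection{Matrix cocycles}
Let $\A\colon M\to\mathrm{GL}_d(\R)$ be H\"older. Consider the invariant Borel set of Lyapunov regular points where the top exponent is simple. There, choose a Borel unit vector $u(x)$ in the top Oseledets line. Let $u^*(x)$ be the covector which vanishes on the other Oseledets spaces and has $u^*(x)u(x)=1$. Define $a(x)\in\R$ by $\A(x)u(x)=a(x)u(fx)$, and put
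$$a^n(x)=a(x)\cdots a(f^{n-1}x),\qquad\bar\A=\A/a.$$
The function $\log|a|$ is bounded, and its integral is the top exponent.

Given $g>0$ and $K'\ge1$, put $\ep=\min(g,\alpha\kappa)/20$. We call $x$ \textit{$(g,K')$-regular} if for all $t\in\Z$ and $n\ge0$,
$$|u^*(f^tx)|\le K'e^{\ep|t|},\qquad\|\bar\A^n(f^tx)-u(f^{t+n}x)u^*(f^tx)\|\le K'e^{-gn+\ep|t|}.$$
If an ergodic measure has a simple top exponent and $g$ is small, then almost every point is $(g,K')$-regular for some $K'$ \cite{BaP}.

For a sequence of matrices $(B_t)$, write $B_{t,s}=B_{t-1}\cdots B_s$. Suppose that $\|\bar B_{t,s}\|\le\Theta(s)\Theta(t)$ for all $s\le t$ in an interval. Expanding the product gives
\begin{equation}\label{gronwall}
\|B_{t,s}-\bar B_{t,s}\|\le(e^\sigma-1)\Theta(s)\Theta(t),\qquad\sigma=\sum_{s\le i<t}\Theta(i)\Theta(i+1)\|B_i-\bar B_i\|.
\end{equation}

Without fiber-bunching, the usual limits defining holonomies may diverge. As in Ruelle's perturbation theorem \cite{Rue}, they still converge on $u$ and $u^*$. Put
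$$U_x^k(y)=\A^k(f^{-k}y)\A^k(f^{-k}x)^{-1}u(x),\qquad U_x^{*k}(y)=u^*(x)\A^k(x)^{-1}\A^k(y).$$

\begin{lem}\label{rankone}
The following hold uniformly over $(g,K')$-regular points $x$.
\begin{enumerate}
\item If $|f^{-t}y-f^{-t}x|\le C_0e^{-\kappa t}$ for $t\ge0$, then $U_x^k(y)$ converges to a vector $U_x(y)$ of norm at most $C$. If $y'$ is another such point and $|f^{-t}y-f^{-t}y'|\le C_0e^{-\kappa(t+\tau)}$ for $t\ge0$, then $|U_x(y)-U_x(y')|\le Ce^{-\alpha\kappa\tau/2}$. The same is true in forward time for $U_x^*(y)=\lim_kU_x^{*k}(y)$.
\item Suppose that $f^nx$ is also $(g,K')$-regular, and that $|f^ty-f^tx|\le\eta e^{-\kappa\min(t,n-t)}$ for $0\le t<n$, where $\eta\le1$. Then for $0\le k\le n/3$,
$$\Big\|\frac{\A^n(y)}{a^n(x)}-U^k_{f^nx}(f^ny)\,U_x^{*k}(y)\Big\|\le C\big(\eta^\alpha e^{-\alpha\kappa k/2}+e^{-gn/4}\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar B_t=\bar\A(f^tx)$ and $B_t=\A(f^ty)/a(f^tx)$. Then $U_x^k(y)=B_{0,-k}u(f^{-k}x)$ and $U_x^{*k}(y)=u^*(f^kx)B_{k,0}$.

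In (1), apply \eqref{gronwall} with $\Theta(t)=2K'e^{\ep|t|}$ to get $\|B_{t,s}\|\le Ce^{\ep(|s|+|t|)}$ for $s\le t\le0$. Hence
$$U_x^{k+1}(y)-U_x^k(y)=B_{0,-k}(B_{-k-1}-\bar B_{-k-1})u(f^{-k-1}x)=O(e^{-(\alpha\kappa-\ep)k}).$$
Telescoping also gives $|U_x^\tau(y)-U_x^\tau(y')|\le Ce^{-(\alpha\kappa-3\ep)\tau}$. These two bounds prove the claims for $U$, and $U^*$ is treated in the same way.

In (2), use $\Theta(t)=2K'e^{\ep\min(t,n-t)}$ and write $B_{n,0}=B_{n,n-k}B_{n-k,k}B_{k,0}$. The outer factors have norm at most $Ce^{\ep k}$. The middle one is within $C\eta^\alpha e^{-(\alpha\kappa-4\ep)k}$ of $\bar B_{n-k,k}$. That matrix is in turn within $K'e^{-g(n-2k)+\ep k}$ of $u(f^{n-k}x)u^*(f^kx)$.
\end{proof}

\begin{lem}\label{product}
Let vectors $v_l$ and covectors $v_l^*$, $l\in\Z$, have norm at most $C_1\ge1$ and satisfy $|v_{l+1}^*v_l|\ge1/C_1$. If $\|B_l-v_lv_l^*\|\le1/(8C_1^4)$ for all $l$, then $\big|\log\|B_l\cdots B_1\|\big|\le Cl$, where $C$ depends only on $C_1$.
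\end{lem}

\begin{proof}
The upper bound on the norm is clear. Suppose that $|v_l^*z|\ge|z|/(4C_1^2)$. Then $B_lz=(v_l^*z)(v_l+e)$ with $|e|\le1/(2C_1^2)$. So $B_lz$ satisfies the same condition with $l+1$ in place of $l$, and $|v_{l+1}^*B_lz|\ge|v_l^*z|/(2C_1)$. Since $|v_1^*|\ge C_1^{-2}$, we can start with a unit vector $z$ and iterate.
\end{proof}

\section{Measurable local product structure}\label{sec:lps}

In this section and the next, the bundles are trivial. We write $u_j,u_j^*,a_j$ for the objects attached to $\A_j$, and we put $\vp=\sum_j\beta_j\log|a_j|$, with Birkhoff sums $S_n\vp$. A simple measure satisfies $P_\mu(\Phi)=h_\mu(f)+\int\vp\,d\mu$.

\subsection{Comparison measures}
Let $(\w_l)_{l\in\Z}$ be independent, identically distributed nonempty words with $\E|\w_0|<\infty$. Let $y$ be the point which follows their concatenation, with $\w_0$ starting at time $0$. The associated \textit{comparison measure} is
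$$\nu=\frac1{\E|\w_0|}\,\E\sum_{0\le t<|\w_0|}\delta_{f^ty}.$$
It is a factor of the tower of height $|\w_0|$ over a Bernoulli shift, so it is invariant and ergodic. For every cocycle $\A$, almost surely
\begin{equation}\label{exponent}
\lambda(\A,\nu)\,\E|\w_0|=\lim_{l\to\infty}\tfrac1l\log\|\A^{|\w_0|+\dots+|\w_{l-1}|}(y)\|.
\end{equation}

\begin{lem}\label{entropy}
We have $h_\nu(f)\,\E|\w_0|\ge I(\w_0;y)$.
\end{lem}

\begin{proof}
There are at most $e^{Cn}$ words of length $n$, so $H(\w_0)<\infty$. Partition the base of the tower according to $\w_0$, and add the complement of the base as one more atom. This partition $\mathcal P$ generates, and its past $\mathcal P^-$ determines whether a point lies in the base. Let $\mathcal F$ be the $\sigma$-algebra of the factor $\nu$. The tower has entropy $H(\w_0)/\E|\w_0|$. Its entropy relative to $\mathcal F$ is
$$H(\mathcal P\mid\mathcal P^-\vee\mathcal F)\le H(\w_0\mid y)/\E|\w_0|.$$
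The difference of these two entropies is $h_\nu(f)$.
\end{proof}

Now let $\mu$ be a finite convex combination of simple ergodic equilibrium states. Let $G$ be a subset of a box with $\mu(G)>0$, and let $n\ge N_0$. Denote by $F=f^{nR}$ the first return map of $f^n$ to $G$, and by $W(x)$ the branch of $(x,nR(x))$. A point follows its own itinerary $(W(F^lx))_l$, so $W$ is a generator for $F$. With expectations taken under $\mu_G$,
\begin{equation}\label{kac}
h_{\mu_G}(F)+\E S_{nR}\vp=P\,\E(nR),\qquad\E R\le1/\mu(G).
\end{equation}
Indeed, on each $f^n$-ergodic component of $\mu$, the entropy of $f^n$ plus the integral of $S_n\vp$ equals $nP$. We apply the formulas of Abramov and Kac to the components which charge $G$.

\subsection{The information bound}

\begin{defn}
A Borel subset $G$ of a box is a \textit{gluing set} if there are $C$ and $N_1$ with the following property. For every chain $(x_l,n_l)$ whose segments have both endpoints in $G$ and length at least $N_1$, the point $y$ following it satisfies
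\begin{equation}\label{glue}
\Big|\log\|\A_j^{t_l}(y)\|-\sum_{0\le i<l}\log|a_j^{n_i}(x_i)|\Big|\le Cl\qquad\text{for all $j$ and all $l\ge1$.}
\end{equation}
\end{defn}

\begin{lem}\label{cover}
There is a countable family of gluing sets such that every simple hyperbolic ergodic measure charges one of them.
\end{lem}

\begin{proof}
Fix rational $\chi,K,g,K'$. Consider the points of $\Lambda(\chi,K)$ which are $(g,K')$-regular for every $\A_j$. Divide them into finitely many $\delta$-boxes $G$ on which each $u_j$ varies by at most $1/(2K')$. Then $|u_j^*(x')u_j(x)|\ge\frac12$ for $x,x'\in G$. Apply Lemma \ref{rankone}(2) with $k=0$ and $\eta=C_0\delta$. If $\delta$ is small and $N_1$ is large, then $\A_j^{n_l}(f^{t_l}y)/a_j^{n_l}(x_l)$ is close enough to $u_j(f^{n_l}x_l)u_j^*(x_l)$ for Lemma \ref{product} to give \eqref{glue}.
\end{proof}

\begin{prop}\label{info}
For each gluing set $G$ there is a constant $C_G$ such that, for every $\mu$ as above and all large $n$, we have under $\mu_G$
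$$I(W;W\circ F^{-1})\le C_G-\log\mu(G).$$
\end{prop}

\begin{proof}
Draw independent points $x_l$ with law $\mu_G$, and let $\nu$ be the comparison measure of the words $\w_l=W(x_l)$. By Lemma \ref{branch}, $H(\w_0\mid y)\le H(R)$. Lemma \ref{entropy}, together with \eqref{exponent} and \eqref{glue}, gives
$$P\,\E(nR)\ge P_\nu(\Phi)\,\E(nR)\ge H(W)-H(R)+\E S_{nR}\vp-C.$$
Comparing with \eqref{kac}, we find $H(W)-h_{\mu_G}(F)\le C+1-\log\mu(G)$. Finally, $h_{\mu_G}(F)\le H(W\mid W\circ F^{-1})$ because $W$ generates.
\end{proof}

We now transfer this bound to a thin partition $\xi$. For $0\le t<n$, the branch $W(x)$ locates $f^tx$ within distance $e^{-\kappa\min(t,n-t)}$. Therefore
\begin{equation}\label{predict}
\text{$W$ predicts $\xi(f^tx)$ with $\mu_G$-probability of error at most $Ce^{-\kappa\min(t,n-t)}$.}
\end{equation}
Here $C$ depends on $\xi$ and $\mu(G)$, but not on $n$. In the same way, $W\circ F^{-1}$ predicts $\xi(f^{-t}x)$ for $0<t\le n$.

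\begin{prop}\label{lps}
Let $\mu$ be a simple hyperbolic ergodic equilibrium state, and let $\xi$ be thin. Then the joint law of the past and future of $\xi$ is absolutely continuous with respect to the product of their laws.
\end{prop}

\begin{proof}
Take a gluing set $G$ with $\mu(G)>0$. Sum Fano's inequality over $t$, using \eqref{predict}. This shows that the $\xi$-name on $[0,n)$ has bounded conditional entropy given $W$. The same holds for the name on $[-n,0)$ given $W\circ F^{-1}$. By Proposition \ref{info}, the mutual information of the two names under $\mu_G$ is bounded in $n$. So the law of the process under $\mu_G$ is absolutely continuous with respect to some product measure.

Since the alphabet is finite, this property is preserved by shifts, and it is also preserved by countable convex combinations. By ergodicity it passes to the law under $\mu$. A measure with this property is absolutely continuous with respect to the product of its own marginals.
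\end{proof}

\section{Bernoulli property}\label{sec:bern}

One further consequence of Proposition \ref{info} bounds both the period and the number of equilibrium states.

\begin{lem}\label{label}
Let $\mu$ be a finite convex combination of simple ergodic equilibrium states, and let $G$ be a gluing set with $\mu(G)>0$. Suppose that $M$ is partitioned into $k$ sets of measure $1/k$, each invariant under some $f^p$. Then $k\le e^{C_G}\mu(G)^{-2}$.
\end{lem}

\begin{proof}
Call the partition $\zeta$, take a common $p$, and let $n\to\infty$ through multiples of $2p$. Then $\zeta(x)=\zeta(f^{\pm n/2}x)$. We can approximate $\zeta$ in measure by unions of atoms of a thin partition. Hence \eqref{predict} shows that $H(\zeta\mid W)$ and $H(\zeta\mid W\circ F^{-1})$ tend to zero under $\mu_G$. Proposition \ref{info} now gives $H_{\mu_G}(\zeta)\le C_G-\log\mu(G)$. On the other hand, each atom has $\mu_G$-measure at most $1/(k\mu(G))$, so $H_{\mu_G}(\zeta)\ge\log(k\mu(G))$.
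\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{reduce}, it suffices to treat simple hyperbolic ergodic equilibrium states. Suppose that $k$ distinct ones give mass at least $c$ to a gluing set $G$. Applying Lemma \ref{label} to their average gives $k\le e^{C_G}c^{-2}$. With Lemma \ref{cover}, this proves countability.

Now fix one such measure $\mu$. Take increasing thin partitions $\xi_1,\xi_2,\dots$ whose diameters tend to zero. By Propositions \ref{lps} and \ref{berbee}, their tail $\sigma$-algebras are finite, with atoms of equal measure. These algebras increase, and Lemma \ref{label} bounds the number of atoms. So they are eventually equal, with $p$ atoms, say.

On one of these atoms, $f^p$ has an increasing sequence of weak Bernoulli partitions which together generate. Hence $f^p$ is Bernoulli there \cite{Orn}, and $(f,\mu)$ is a tower of constant height $p$ over a Bernoulli shift. So is the product of a $p$-cycle with a Bernoulli shift of entropy $h_\mu(f)$. The two are isomorphic by Ornstein's isomorphism theorem.
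\end{proof}

\section{Proof of Theorems \ref{B} and \ref{C}}\label{sec:BC}

Both theorems rest on the following proposition, whose proof we defer to \S\ref{sec:final}.

\begin{prop}\label{finite}
Suppose that entropy is upper semicontinuous and that $\Phi$ is subadditive. For every Pesin block $\Lambda$ and every $c>0$, only finitely many ergodic equilibrium states satisfy $\mu(\Lambda)\ge c$.
\end{prop}

We produce Pesin blocks with a maximal inequality.

\begin{lem}\label{maximal}
Let $(\Psi_n)$ be a measurable subadditive sequence over $(f,\mu)$ with $|\Psi_n|\le Bn$. If $\int\Psi_L^+\,d\mu\le L\ep\eta/4$, then on a set of measure at least $1-\eta$,
$$\Psi_{t-s}(f^sx)\le2BL+\ep\max(|s|,|t|)\qquad\text{for all integers }s\le t.$$
\end{lem}

\begin{proof}
Cut $[s,t)$ into blocks of length $L$ and average over the $L$ possible offsets. This gives $\Psi_{t-s}(f^sx)\le2BL+\sum_{s\le i<t}\Psi_L^+(f^ix)/L$. By the maximal ergodic inequality, outside a set of measure $\eta$ all forward and backward averages of $\Psi_L^+/L$ are at most $\ep/2$.
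\end{proof}

Write $\Sigma_k(\mu)=\lambda(\wedge^kDf,\mu)$. Then $\chi_k=\Sigma_k-\Sigma_{k-1}$ is the integrated $k$-th exponent of $f$.

\begin{prop}\label{index}
Let $f$ be $C^\infty$ and $\Phi$ subadditive. Suppose that every ergodic equilibrium state is hyperbolic of index $k$, and that $\Sigma_k$ is continuous on $\Eq$. Then there are finitely many ergodic equilibrium states.
\end{prop}

\begin{proof}
We take $0<k<m$; in the other cases one omits the trivial bundle. On the compact set $\Eq$, the function $\chi_k$ is positive and lower semicontinuous, and $\chi_{k+1}$ is negative and upper semicontinuous. So $\chi_k>2\chi$ and $\chi_{k+1}<-2\chi$ on $\Eq$ for some $\chi>0$.

Suppose that distinct ergodic $\mu_i\in\Eq$ converge to $\mu$. Consider the subadditive sequence $\Psi_n(x)=\log\|Df^{-n}|_{E^u(f^nx)}\|+2\chi n$. The least singular value of $Df^L|_{E^u}$ is at least $|\det Df^L|_{E^u}|/\|\wedge^{k-1}Df^L\|$. Writing $\sigma_k$ for the $k$-th singular value, we deduce
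$$\int\Psi_L^+\,d\mu_i\le\int\big(2\chi L-\log\sigma_k(Df^L)\big)^+d\mu_i+\int\log\|\wedge^kDf^L\|\,d\mu_i-L\Sigma_k(\mu_i).$$
As $i\to\infty$, the right side tends to the same expression for $\mu$. That expression is $o(L)$, because almost every component of $\mu$ lies in $\Eq$. The same reasoning applies to $f^{-1}$ and $E^s$, since $\lambda(\wedge^{m-k}Df^{-1},\cdot)=\Sigma_k-\Sigma_m$ and $\Sigma_m$ is continuous.

Let $0<\ep\le\chi/2$. Lemma \ref{maximal} provides $K\ge1$ such that for all large $i$, on a set of $\mu_i$-measure at least $\frac12$,
$$\|Df^{-n}|_{E^u(f^tx)}\|,\ \|Df^n|_{E^s(f^tx)}\|\le Ke^{-2\chi n+\ep(|t|+n)}\qquad(t\in\Z,\ n\ge0).$$
Take $n=\lceil(\log2K+\ep|t|)/\chi\rceil$. Then $Df^n$ sends unit vectors of $E^u(f^tx)$ and $E^s(f^tx)$ to vectors at distance at least $1$. So the original vectors are at distance at least $(\sup\|Df\|)^{-n}$. It follows that $\|\Pi^u(f^tx)\|\le K''e^{C\ep|t|}$, with $K''$ independent of $i$ and $C$ independent of $i$ and $\ep$. For small $\ep$, all these points lie in a single Pesin block. This contradicts Proposition \ref{finite}.
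\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (2) follows from Lemma \ref{cont} and Proposition \ref{index}. For (1), let $\Phi_k$ be obtained from $\Phi$ by replacing $\wedge Df$ with $\wedge^kDf$. An ergodic measure has $\lambda(\wedge Df,\mu)=\max_k\Sigma_k(\mu)$. So the ergodic equilibrium states of $\Phi$ are exactly those of the potentials $\Phi_k$ of largest pressure. For such a state of $\Phi_k$, the number $\Sigma_k$ is the sum of the positive exponents, so if it is hyperbolic then its index is $k$. Now apply (2) to each of these $\Phi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mu$ be an ergodic equilibrium state with $k$ positive exponents. Ruelle's inequality for $f$ and $f^{-1}$ gives $0<k<m$, $\chi_m(\mu)<0$ and $\Sigma_k(\mu)\ge h_\mu(f)>\lsec(f)$. So $k$ is the unique degree below $m$ with the largest exterior growth rate, and $\Sigma_l(\mu)\le\lsec(f)$ for every other $l<m$. Thus $k$ does not depend on $\mu$, and $\chi_{k+1}(\mu)<0$. Hence $\mu$ is hyperbolic of index $k$.

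We now use \cite[Theorem A]{BLT}, which extends the surface case of \cite{BCS2}. It states the following for a $C^\infty$ diffeomorphism. If $\nu_i\to\nu$, $h_{\nu_i}(f)\to h_\nu(f)$, and almost every ergodic component of $\nu$ has entropy greater than $\lsec(f)$, then the integrated sums of positive exponents converge. By Lemma \ref{cont}, it follows that $\Sigma_k$ is continuous on $\Eq$. Proposition \ref{index} and Theorem \ref{A} complete the proof.
\end{proof}

\section{Proof of Proposition \ref{finite}}\label{sec:final}

Suppose that there are infinitely many such measures $\mu_i$. We apply Lemma \ref{reduce}, pass to a subsequence and decrease $c$. We may then assume that the bundles are trivial, that the $\mu_i$ are simple and converge to some $\mu$, and that $\mu_i(Q)\ge2c$ for a single $\delta_0$-box $Q\subset\Lambda$.

Let $\A=\bigotimes_j\A_j$, acting on $\R^d$, and let $u,u^*,a,U,U^*$ be the products of the corresponding objects for the $\A_j$. Put $\theta=e^{-\alpha\kappa/4}$, and choose $\ep_0\in(0,\alpha\kappa/4)$ such that
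\begin{equation}\label{eps}
\theta e^{24\ep_0/c}<1.
\end{equation}
The sequence $\Psi_n=\log\|\bar\A^n\|$ is nonnegative and subadditive. By Lemma \ref{cont},
$$\lim_{i\to\infty}\int\Psi_L\,d\mu_i=\int\log\|\A^L\|\,d\mu-L\lambda(\A,\mu)=o(L).$$
After discarding finitely many $i$, Lemma \ref{maximal} and Lusin's theorem give a constant $K_0$ and disjoint compact sets $G_i\subset Q$ with $\mu_i(G_i)\ge c$ such that:
\begin{enumerate}
\item[(a)] $\|\bar\A^{t-s}(f^sx)\|\le K_0e^{\ep_0\max(|s|,|t|)}$ for all $x\in G_i$ and $s\le t$;
\item[(b)] the points of $G_i$ are $(g_i,K_i')$-regular for every $\A_j$, and $u_j,u_j^*$ are continuous on $G_i$.
\end{enumerate}
Only the constants in (a) are independent of $i$.

Fix a large integer $N\ge N_0$, to be chosen at the end. On each $G_i$, let $F$ and $W$ be the return map and the branch defined in \S\ref{sec:lps} with $n=N$. Almost every $x\in G_i$ has a past $p(x)=(W(F^lx))_{l<0}$ and a future $q(x)=(W(F^lx))_{l\ge0}$, and $x=\pi(p(x),q(x))$.

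\subsection{Operators attached to words}
Let $\Omega^-$ and $\Omega^+$ be the sets of all left-infinite and all right-infinite sequences of branches. For $q,q'\in\Omega^+$, let $\tau(q,q')$ be the total length of their longest common initial word. Define $\tau(p,p')$ on $\Omega^-$ using terminal words. If $y=\pi(p,q)$ and $y'=\pi(p',q')$, then Lemma \ref{shadow}(2) gives
\begin{equation}\label{holder}
|f^ty-f^ty'|\le C_0e^{-\kappa\min(t+\tau(p,p'),\,\tau(q,q')-t)}\qquad\text{for }-\tau(p,p')\le t\le\tau(q,q').
\end{equation}

For a function $\psi$ on $\Omega^\pm$, let $\|\psi\|_\theta$ be its supremum norm plus its Lipschitz constant for the metric $\theta^\tau$. Let $\mathcal B$ be the space of functions $X\colon\Omega^-\times\Omega^+\to\R^d$ which vanish for all but finitely many $p$ and have $\|X(p,\cdot)\|_\theta<\infty$ for every $p$. For scalar $\psi$ on $\Omega^-$, put
$$\langle X,\psi\rangle=\sum_p\psi(p)X(p,\cdot),\qquad\|X\|=\sup_{\|\psi\|_\theta\le1}\|\langle X,\psi\rangle\|_\theta.$$
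For a matrix function $\Gamma(p,q)$, let $[\Gamma]$ be the least constant which bounds its norm and its Lipschitz constant in each variable for the metric $\theta^{2\tau}$. Then
\begin{equation}\label{mult}
\|\Gamma X\|\le C[\Gamma]\,\|X\|.
\end{equation}
To see this, work entry by entry and use $\langle\Gamma X,\psi\rangle(q)=\langle X,\psi\Gamma(\cdot,q)\rangle(q)$. The mixed second differences of $\Gamma$ are at most
$$2[\Gamma]\min(\theta^{2\tau(p,p')},\theta^{2\tau(q,q')})\le2[\Gamma]\,\theta^{\tau(p,p')+\tau(q,q')}.$$
Hence $\|\Gamma(\cdot,q)-\Gamma(\cdot,q')\|_\theta\le3[\Gamma]\theta^{\tau(q,q')}$, and \eqref{mult} follows.

For a word $w$, possibly empty, define
$$(\cL_wX)(pw,q)=\A^{|w|}(\pi(p,wq))\,X(p,wq),$$
and let $\cL_wX$ vanish on pasts which do not end in $w$. By \eqref{holder} and \eqref{mult}, $\cL_w$ is a bounded operator on $\mathcal B$, and $\cL_{ww'}=\cL_{w'}\cL_w$.

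For almost every $x\in G_i$ we define a vector $b_x\in\mathcal B$, supported on the single past $p(x)$, and a functional $b_x^*$:
$$b_x(p(x),q)=U_x(\pi(p(x),q)),\qquad b_x^*(X)=\sum_pU_x^*(\pi(p,q(x)))\,X(p,q(x)).$$
By Lemma \ref{rankone}(1), \eqref{holder} and the definition of $U$, there are constants $C^{(i)}$ such that
\begin{equation}\label{bx}
\|b_x\|,\|b_x^*\|\le C^{(i)},\qquad b_x^*(b_x)=1,\qquad\cL_{W(x)}b_x=a^{|W(x)|}(x)\,b_{Fx}.
\end{equation}

\begin{lem}\label{ess}
There is $C_2\ge1$, independent of $i$ and $N$, with the following property. Let $x\in G_i$, $w=W(x)$ and $n=|w|$. Then $\|\cL_w\|\le C_2e^{4\ep_0n}|a^n(x)|$. Moreover, $\cL_w$ is within $C_2e^{4\ep_0n}\theta^n|a^n(x)|$ of a bounded operator of finite rank.
\end{lem}

\begin{proof}
For $y=\pi(p,wq)$, put $B_t=\A(f^ty)/a(f^tx)$, and let $h=\lfloor n/2\rfloor$. Apply (a) at $x$ on $[0,h]$ and at $f^nx$ on $[h,n]$. On each half, \eqref{gronwall} holds with $\Theta(t)=Ce^{\ep_0\min(t,n-t)}$. So $\|B_{t,s}\|\le Ce^{\ep_0n}$ whenever $s$ and $t$ lie in the same half.

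Let $\Gamma_1(p,q)=B_{h,0}$ and $\Gamma_2(p,q)=B_{n,h}$. By telescoping and \eqref{holder}, both have Lipschitz constant at most $Ce^{2\ep_0n}$ in each variable for the metric $\theta^{4\tau}$. Since $\A^n(y)=a^n(x)\Gamma_2\Gamma_1$, the first claim follows from \eqref{mult}.

The same telescoping shows that any change of $q$ alters $\Gamma_1$ by at most $Ce^{2\ep_0n}\theta^{2n}$, and likewise for $p$ and $\Gamma_2$. Fix $p_*$ and $q_*$, and put $\Gamma^-(p)=\Gamma_1(p,q_*)$ and $\Gamma^+(q)=\Gamma_2(p_*,q)$. Since $\min(\theta^{2n},\theta^{4\tau})\le\theta^n\theta^{2\tau}$, we get
$$[\Gamma^\pm]\le Ce^{2\ep_0n},\qquad[\Gamma_2\Gamma_1-\Gamma^+\Gamma^-]\le Ce^{4\ep_0n}\theta^n.$$
Up to an admissible error, $\cL_w/a^n(x)$ is therefore the operator $X\mapsto Y$ given by
$$\langle Y,\psi\rangle(q)=\Gamma^+(q)\,\langle\Gamma^-X,\psi(\cdot\,w)\rangle(wq).$$
Replace $\psi(\cdot\,w)$ by the constant $\psi(p_*w)$, and then the argument $wq$ by $wq_*$. Each step costs at most $C\theta^n[\Gamma^+][\Gamma^-]$ in operator norm. The resulting operator depends on $X$ only through $\langle\Gamma^-X,1\rangle(wq_*)\in\R^d$.
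\end{proof}

\subsection{Absence of cycles}
For $i\ne k$, write $i\to k$ if there is a word $w$ such that $b_{x'}^*(\cL_wb_x)\ne0$ on a set of $(x,x')\in G_i\times G_k$ of positive $\mu_i\times\mu_k$-measure.

\begin{lem}\label{cycle}
The relation $\to$ has no cycles.
\end{lem}

\begin{proof}
Suppose, after relabeling, that $1\to2\to\dots\to k\to1$ with $k\ge2$. Indices are taken modulo $k$. Choose words $w_i$, and points $x_i^\pm$ in the support of $\mu_i|_{G_i}$, such that $b^*_{x_{i+1}^-}(\cL_{w_i}b_{x_i^+})\ne0$. Put $y_i=\pi(p(x_i^+),w_iq(x_{i+1}^-))$ and $y_i'=f^{|w_i|}y_i$. The condition reads
\begin{equation}\label{transverse}
U^*_{x_{i+1}^-}(y_i')\,\A^{|w_i|}(y_i)\,U_{x_i^+}(y_i)\ne0.
\end{equation}
The left side is a product over $j$, so \eqref{transverse} also holds for each $\A_j$.

\smallskip
\textit{Step 1: gluing along the cycle.} Let $O_i^\pm$ be small neighborhoods of $x_i^\pm$ in $G_i$. Consider chains which run cyclically through a long segment from $O_i^-$ to $O_i^+$ followed by the word $w_i$. We claim that \eqref{glue} holds for these chains, with the sum taken over the long segments, provided that the neighborhoods are small enough and the segments long enough.

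Form the chain consisting of the backward orbit of $x_i^+$, the word $w_i$, and the forward orbit of $x_{i+1}^-$. It differs from the chain defining $y_i$ only by having fewer junctions, so the point which follows it is $y_i$. Now shrink the neighborhoods and let the lengths tend to infinity. Consider the position of the shadowing orbit at the start of $w_i$. Every limit of these positions follows the chain just formed, so they converge uniformly to $y_i$.

Fix a large truncation index in Lemma \ref{rankone}(2). By (b), the truncations of $U_x(y)$ and $U_x^*(y)$ are continuous in $(x,y)\in G_i\times M$. Hence the product of $\A_j$ over a long segment $(x,n)$ and the next word $w_i$, divided by $a_j^n(x)$, can be made arbitrarily close to the fixed rank one matrix
$$\big(\A_j^{|w_i|}(y_i)U_{x_i^+}(y_i)\big)\,U^*_{x_i^-}(y_{i-1}'),$$
where $U$ and $U^*$ refer to $\A_j$. The claim follows from \eqref{transverse} and Lemma \ref{product}.

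\smallskip
\textit{Step 2: the random segments.} By ergodicity, there are $N_i'\ge N_0$ and a set $G_i'\subset O_i^-\cap f^{N_i'}O_i^+$ of positive $\mu_i$-measure. Shrinking $G_i'$, we may assume that the segments $(f^{-N_i'}x,N_i')$ with $x\in G_i'$ all belong to one branch.

For large $n$, let $R_i$ be the return time of $f^n$ to $G_i'$. Let $V_i^n(x)$ be the branch of $(x,nR_i(x)-N_i')$, a segment which runs from $O_i^-$ to $O_i^+$. The omitted piece always lies in the same branch, so $V_i^n$ generates for the return map. Hence \eqref{kac} gives, under $(\mu_i)_{G_i'}$,
\begin{equation}\label{pieces}
H(V_i^n)+\E S_{|V_i^n|}\vp\ge P\,\E|V_i^n|-C,\qquad\E R_i\le C,
\end{equation}
with $C$ independent of $n$.

\smallskip
\textit{Step 3: the gain in entropy.} Let $J$ be uniform on $\{1,\dots,L\}$, and draw independent points from the sets $G_i'$. Put $V_1=V_1^{Jn}$ and $V_i=V_i^n$ for $i\ge2$. Let $\mathbf R$ be the vector of the corresponding return times. Let $\nu$ be the comparison measure of the word $\w_0=V_1w_1\cdots V_kw_k$, with shadowing point $y$.

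Given $\w_0$, the point $y$ is independent of $(J,\mathbf R)$. Also, $(J,\mathbf R,y)$ determines $\w_0$ by Lemma \ref{branch}. Therefore
$$I(\w_0;y)=I(J,\mathbf R,\w_0;y)\ge\log L+\sum_iH(V_i\mid J)-H(\mathbf R)-H(J\mid y,\mathbf R).$$
Here $H(\mathbf R)\le C$. We show that the last term tends to zero as $n\to\infty$ with $L$ fixed.

Choose a continuous $\psi$ with $\int\psi\,d\mu_1=0$ and $\int\psi\,d\mu_2=1$. Let $Y_l$ be the average of $\psi(f^ty)$ over $ln\le t<(l+1)n$. The shadowing is exponential, and the connecting words have bounded length. So, up to an error $o(1)$, the number $Y_l$ is an average of length $n$ along the $\mu_1$-orbit if $l<JR_1$, and along the $\mu_2$-orbit if $l=JR_1$. The variable $JR_1$ is tight, since its mean is at most $CL$. By the ergodic theorem, with probability tending to one, $JR_1$ is the least $l\ge0$ with $Y_l>\frac12$. Thus $H(J\mid y,\mathbf R)\to0$.

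Combining this with Lemma \ref{entropy}, \eqref{exponent}, Step 1 and \eqref{pieces}, we obtain
$$P_\nu(\Phi)\,\E|\w_0|\ge P\,\E|\w_0|+\log L-C-o(1),$$
where $C$ is independent of $L$ and $n$. Taking first $L$ and then $n$ large contradicts $P_\nu(\Phi)\le P$.
\end{proof}

\subsection{The chain of invariant subspaces}
By Lemma \ref{cycle}, there is a total order $\prec$ on the indices such that $i\to k$ implies $i\prec k$. By \eqref{kac}, the $F$-Birkhoff averages of $|W|$ have limit at most $N/c$ on a subset of $G_i$ of positive measure. Choose points $x_i$ independently at random from these subsets. There are countably many words, so almost surely
$$b^*_{F^lx_i}(\cL_wb_{x_k})=0\qquad\text{for all $i\prec k$, all $l\ge0$ and all words $w$.}$$
Let $Z_i$ be the span of the vectors $\cL_wb_{x_k}$ over all words $w$ and all $k\succ i$. It is invariant under every $\cL_w$, and it is annihilated by every $b^*_{F^lx_i}$.

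Fix $i$. Put $n_l=|W(F^lx_i)|$ and $d_l=\mathrm{dist}(b_{F^lx_i},Z_i)$. By \eqref{bx}, we have $1/C^{(i)}\le d_l\le C^{(i)}$. By \eqref{bx} and Lemma \ref{ess}, the numbers
$$\log C_2+4\ep_0n_l-\log(d_{l+1}/d_l)$$
are nonnegative. Their limiting average is at most $\log C_2+4\ep_0N/c$. A nonnegative sequence exceeds three times a bound for its average on a set of upper density at most $\frac13$. So there is some $l=l(i)$ with
\begin{equation}\label{window}
n_l\le3N/c,\qquad d_{l+1}/d_l\ge\gamma:=C_2^{-3}e^{-12\ep_0N/c}.
\end{equation}
These bounds no longer involve $C^{(i)}$.

There are finitely many branches of length at most $3N/c$. Hence $W(F^{l(i)}x_i)$ is the same branch $w$ for all $i$ in an infinite set $\mathcal I$. Let $a_*>0$ be the infimum of $|a^{|w|}(F^{l(i)}x_i)|$ over $\mathcal I$. For each $i\in\mathcal I$, with $l=l(i)$, choose
$$X_i\in\frac{b_{F^lx_i}+Z_i}{2d_l}\qquad\text{with }\|X_i\|\le1.$$
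By \eqref{bx} and \eqref{window}, $\mathrm{dist}(\cL_wX_i,Z_i)\ge\gamma a_*/2$. If $i\prec k$, then $Z_k\subset Z_i$ and every $b_{F^lx_k}$ lies in $Z_i$, so $\cL_wX_k\in Z_i$. The vectors $\cL_wX_i$, $i\in\mathcal I$, are therefore pairwise at distance at least $\gamma a_*/2$.

On the other hand, Lemma \ref{ess} writes $\cL_w$ as a bounded operator of finite rank plus an operator of norm at most $2C_2e^{12\ep_0N/c}\theta^Na_*$. The images of the $X_i$ under the finite rank part have a convergent subsequence. It follows that $\gamma/2\le4C_2e^{12\ep_0N/c}\theta^N$, that is,
$$1\le8C_2^4\big(\theta e^{24\ep_0/c}\big)^N.$$
Since $C_2$ does not depend on $N$, this contradicts \eqref{eps} when $N$ is large. Proposition \ref{finite} is proved. \qed

\end{document}
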